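\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{quest}[subsection]{Question}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{exa}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bir}{\dashrightarrow}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\title[Noether inequalities and Cremona groups]{Singularities of rational maps:\\ Noether inequalities and Cremona groups}
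\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in every dimension, the singularities of a Cremona transformation bound its degree. More precisely, a set of birational maps
$$
f\colon \PP^n\bir\PP^n
$$
has bounded degree if and only if their graphs are defined, locally on the source, by equations of bounded degree in the coordinates of the target.

We also prove explicit inequalities in terms of Birkar's normalised graph fibre degree. If all fibres have degree one, then $\deg f\le n$, which is sharp. In general, $\deg f$ is bounded by a polynomial in the degree and the sectional genus of the fibres; for $n=2$ this is Noether's inequality. For $n=3$ the fibre degree alone suffices.

It follows that linear type maps do not generate the Cremona group in any dimension $n\ge3$. This answers a question of Birkar.
\end{abstract}

\maketitle
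\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Introduction}

The ground field $k$ is algebraically closed. Its characteristic is zero, except where we explicitly allow it to be arbitrary.

This paper is about the relation between the local and the global complexity of a birational map. The model is Noether's inequality: a plane Cremona transformation of degree $d>1$ has a base point of multiplicity greater than $d/3$. Thus a plane Cremona transformation with mild singularities has small degree.

Birkar \cite{Birkar} recently introduced a theory of singularities of rational maps based on their graphs, and developed it in detail for surfaces. Among the problems he raises for higher dimension are boundedness, moduli of maps with prescribed singularities, and whether maps with mild singularities, such as those of linear type, generate the Cremona group \cite[\S11]{Birkar}. We show that Noether's principle holds in this setting in all dimensions. This gives boundedness for Cremona transformations with bounded singularities, and a negative answer to the question on linear type maps.

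\medskip
{\textbf{\sffamily{Main invariants.}}}
Let $f\colon X\bir\PP^N$ be a rational map from a normal variety. Let $Y\subset X\times\PP^N$ be its graph, and let
$$
p\colon Y^\nu\to X,\qquad q\colon Y^\nu\to\PP^N
$$
be its normalised graph. Following \cite{Birkar}, the \emph{normalised graph fibre degree} $\delta_x(f)$ at a closed point $x$ is the degree of the scheme $Y^\nu_x$ with respect to $q^*\OO(1)$. The map is \emph{linear type at $x$} if $q$ embeds $Y^\nu_x$ as a linear subspace, and \emph{linear type} if this holds for every $x$.

We also measure the graph over a neighbourhood of $x$. The \emph{equation degree} $\tau_x(f)$ is the least $r\ge1$ such that, over some affine neighbourhood $U$ of $x$, the scheme $Y$ is cut out by forms of degree $r$ in
$$
\OO_X(U)[u_0,\dots,u_N].
$$
There is no condition on the coefficients of these forms. The number $\tau_x(f)$ is at most the relation type of a local base ideal. In particular, $\tau_x(f)=1$ if such an ideal is generated by a regular sequence. Put
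$$
\delta(f):=\max_x\delta_x(f),\qquad \tau(f):=\max_x\tau_x(f).
$$

\medskip
{\textbf{\sffamily{Main results.}}}
Let $n\ge2$. The degree of $f\in\Bir(\PP^n)$ is the degree of the coprime forms defining it.

\begin{thm}[Boundedness]\label{t-bnd}
For each $r\ge 1$ there is a natural number $c(n,r)$, with $c(n,1)=1$, such that in arbitrary characteristic every $f\in\Bir(\PP^n)$ with $\tau(f)\le r$ satisfies
$$
\deg f<(n+1)\,c(n,r).
$$
A subset of $\Bir(\PP^n)$ has bounded degree if and only if $\tau$ is bounded on it.
\end{thm}

For example, a Cremona transformation whose base scheme is a local complete intersection has degree at most $n$. There is a version of the theorem for maps between normal varieties with arbitrary singularities (Theorem \ref{t-bnd-general}), and a version for equations of $Y^\nu$ instead of $Y$ (Remark \ref{r-normalised}).

The equations of a fibre need not lift to equations of the graph, so hypotheses on the fibres call for different arguments.

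\begin{thm}[Linear type maps]\label{t-linear}
If $f\in\Bir(\PP^n)$ has $\delta(f)=1$, in particular if $f$ is linear type, then
$$
\deg f\le n.
$$
Equality is attained by linear type maps for every $n$.
\end{thm}

For larger fibre degree we use a second number, the \emph{fibre genus}. It is the arithmetic genus, computed by adjunction, of a curve section of the reduced fibre over a general point of the centre of an exceptional divisor (Definition \ref{d-genus}).

\begin{thm}[Noether inequality]\label{t-noether}
Let $f\in\Bir(\PP^n)$ have $\delta(f)\le\delta$ and fibre genus at most $\gamma$, where $\gamma\ge0$. Then
$$
\deg f<(n+1)\,\delta\,\bigl(2\delta(\delta+\gamma)\bigr)^{n-2}.
$$
\end{thm}

For $n=2$ this reads $\deg f<3\delta$, the classical inequality. If the graph is smooth, the genus can be eliminated, and if the graph is normal, we get a bound in Theorem \ref{t-bnd} which is polynomial in $r$ (Corollary \ref{c-effective}). In dimension three no assumption on the genus or on the graph is needed.

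\begin{thm}[Dimension three]\label{t-three}
Every $f\in\Bir(\PP^3)$ satisfies
$$
\min\{\deg f,\deg f^{-1}\}<20\,\delta(f),\qquad \deg f<400\,\delta(f)^2.
$$
\end{thm}

Combining these bounds with a theorem of Hudson and Pan, we obtain the following.

\begin{cor}[Generation]\label{c-generation}
Linear type maps generate $\Bir(\PP^n)$ if and only if $n\le2$. More generally, for $n\ge3$ and any fixed $r$, the group $\Bir(\PP^n)$ is not generated by the maps with $\delta(f)=1$ together with the maps with $\tau(f)\le r$. The group $\Bir(\PP^3)$ is not generated by the maps with $\delta(f)\le r$.
\end{cor}

We do not know whether $\delta(f)$ alone bounds the degree when $n\ge4$. The corresponding local statement is false: Example \ref{exa-star} shows that on smooth threefolds a bound on all fibre degrees does not bound the relative geometry of $Y^\nu\to X$. This is relevant to another question in \cite[\S11]{Birkar}.

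\medskip
{\textbf{\sffamily{Earlier work.}}}
The standard extension of Noether's inequality is the Noether--Fano inequality \cite{Corti,Iskovskikh}, which bounds the degree in terms of the canonical threshold of the base ideal. On a smooth surface this threshold is $1/\delta_x(f)$ at a base point \cite[\S9]{Birkar}. From dimension three on, it can be arbitrarily small even for linear type maps with $\tau(f)=1$ (Example \ref{exa-pencil}). So our results cannot be obtained from a local bound on thresholds. We instead bound multiplicities only along the divisors which appear on the normalised graph, and this is enough.

For Cremona transformations with smooth base scheme, studied in \cite{ESB}, the bound $\deg f\le n$ does follow from the Noether--Fano inequality. Plane transformations with local complete intersection base scheme were treated by D\'oria, Hassanzadeh and Simis \cite[Corollary 3.6]{DHS}. Hassanzadeh and Simis \cite{HS} bound $\deg f^{-1}$ by $n$ times the relation type of the homogeneous base ideal, and prove $\deg f\le n^2$ when its Rees algebra is Cohen--Macaulay. Those hypotheses are global, as they involve the vertex of the cone over $\PP^n$. Ours involve only the germs of $f$ at points of $\PP^n$.

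\medskip
{\textbf{\sffamily{Structure of the paper.}}}
Section 2 fixes notation and gives the form of the Noether--Fano argument that we need. Section 3 proves Theorem \ref{t-bnd} by applying Zariski's main theorem to the universal system of equations. Section 4 reduces questions about fibres to normal surfaces and proves Theorem \ref{t-linear} by a residue argument. Section 5 proves Theorem \ref{t-noether}. Section 6 contains Theorem \ref{t-three} and the examples. Section 7 treats generation, and Section 8 lists some questions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Preliminaries}

\subsection{Exceptional divisors of a rational map}
Let $f\colon X\bir\PP^N$ be a rational map from a normal variety. Let $H$ be a general hyperplane, and put $M=q^*H$ and $f^*H=p_*M$. An \emph{exceptional divisor of $f$} is a prime divisor $E$ on $Y^\nu$ contracted by $p$. Its \emph{centre} is $p(E)$.

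If $f^*H$ is $\Q$-Cartier, we define $m_E$ by
$$
p^*f^*H=M+\sum m_EE.
$$
If $X$ is smooth, then $m_E=\ord_EI$, where $I$ is the base ideal, and we define integers $k_E\ge1$ by
$$
K_{Y^\nu}=p^*K_X+\sum k_EE.
$$
For arbitrary normal $X$ we use the Jacobian order
$$
j_E:=\ord_E\Fitt_0(\Omega_{Y/X}).
$$
It is finite because $Y\to X$ is birational. If $X$ is smooth and $Y$ is normal at the generic point of the image of $E$, then $j_E=k_E$.

\subsection{Normal surfaces}\label{ss-surfaces}
On a normal surface $S$ we intersect Weil divisors with complete curves using Mumford's numerical pullback \cite{Mumford}. We need three standard facts.

(1) If $C_1,\dots,C_s$ are curves contracted by a proper birational morphism, then their intersection matrix is negative definite. Any $D=\sum a_iC_i$ with $D\cdot C_i\le0$ for all $i$ is effective.

(2) If $C$ is a complete irreducible curve, then $(K_S+C)\cdot C\ge-2$. Indeed, on the minimal resolution $\tilde S$, the pullback of $K_S+C$ is $K_{\tilde S}+\tilde C$ plus an effective exceptional divisor.

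(3) If $\Gamma\subset S$ is a reduced curve, then the Poincar\'e residue extends to a morphism $\omega_S(\Gamma)\to\omega_\Gamma$ from the divisorial sheaf to the dualising sheaf. This follows by applying $\mathcal Hom(-,\omega_S)$ to the ideal sequence of $\Gamma$, as $S$ is Cohen--Macaulay. The curve $\Gamma$ need not be $\Q$-Cartier.

\subsection{Orders of vanishing}
We recall a well-known form of Izumi's inequality.

\begin{lem}\label{l-izumi}
Let $x$ be a closed point of a smooth variety $X$ of dimension $c\ge2$. Let $E$ be a divisor over $X$ with centre $x$ and discrepancy $k_E$. Then every non-zero $\phi\in\OO_{X,x}$ satisfies
$$
\ord_E\phi\le k_E\mult_x\phi.
$$
\end{lem}

\begin{proof}
We may assume $\mu=\mult_x\phi>0$. Let $H_1,\dots,H_{c-1}$ be general hypersurfaces through $x$. They cut out a smooth curve on which $\phi$ has order $\mu$. By inversion of adjunction \cite[Theorem 5.50]{KM}, the pair $(X,\frac1\mu\Div\phi+\sum H_i)$ is lc near $x$. Hence $\frac1\mu\ord_E\phi+c-1\le k_E+1$.
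\end{proof}

\subsection{The Noether--Fano argument on the graph}\label{ss-nf}
In this subsection the characteristic is arbitrary. Let
$$
f\colon X\bir W\subset\PP^N
$$
be a birational map between normal projective varieties of dimension $n$, with inverse $g$. Let $A$ be very ample on $X$. Assume that $f^*H$ is $\Q$-Cartier and $f^*H\equiv dA$.

Let $U\subset W$ be the set of smooth points at which $g$ is regular. Its complement has codimension at least two, and we view $U$ as an open subset of both $Y$ and $Y^\nu$. A general curve section $\ell$ of $W$ is contained in $U$. Put
$$
d'=g^*A\cdot\ell\ge1,\qquad e_E=E\cdot\ell\ge 0.
$$
Note that $e_E=0$ unless $E$ meets $U$. For a Cremona transformation we take $A$ to be a hyperplane. Then $d=\deg f$, $d'=\deg f^{-1}$, and $j_E=k_E$ whenever $e_E>0$.

\begin{lem}\label{l-nf}
In this setting
$$
\sum m_Ee_E=dd'-H\cdot\ell,\qquad \sum j_Ee_E\le(n+1)d'+K_W\cdot\ell.
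$$
If $\rho\ge1$ and $m_E\le\rho j_E$ whenever $e_E>0$, then
$$
d\le(n+1)\rho+\frac{(\rho K_W+H)\cdot\ell}{d'}.
$$
In particular, $d<(n+1)\rho$ if $W=\PP^n$.
\end{lem}

\begin{proof}
For the equality, intersect $p^*f^*H$ with $\ell$. Next, let $\varpi\colon X\to\PP^n$ be defined by $n+1$ general sections of $A$. It is finite and generically \'etale. Let $R$ be the ramification divisor of $\varpi\circ g\colon U\to\PP^n$. The surjection $\Omega_{U/\PP^n}\to\Omega_{U/X}$ gives
$$
\OO_U(-R)=\Fitt_0(\Omega_{U/\PP^n})\subseteq\Fitt_0(\Omega_{U/X}).
$$
Thus $\sum j_Ee_E\le R\cdot\ell=(n+1)d'+K_W\cdot\ell$. The remaining claims follow by comparing the two sums.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Equations of graphs and boundedness}

In this section the characteristic is arbitrary. To bound $m_E$ from above we need a section of $\OO_Y(-1)$ with small order along $E$. The equations of $Y$ directly give only their Jacobian determinants, which are in general sections of positive powers of $\OO_Y(1)$. We pass from one to the other on a universal family.

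\subsection{The universal system of equations}
Fix $N,r\ge1$. Let $\mathcal Q$ be the affine space over $\Z$ parametrising $N$-tuples $G=(G_1,\dots,G_N)$ of forms of degree $r$ in $u_0,\dots,u_N$. Put
$$
\mathcal Y=\{G_1(u)=\dots=G_N(u)=0\}\subset\mathcal Q\times\PP^N,
\qquad
\mathcal F=\Fitt_0(\Omega_{\mathcal Y/\mathcal Q}).
$$
On each standard chart of $\PP^N$, the ideal $\mathcal F$ is generated by the Jacobian determinant of $G$ with respect to the affine coordinates. Let $\mathfrak b\subseteq\OO_{\mathcal Y}$ be the base ideal of $\OO_{\mathcal Y}(-1)$, that is, the image of
$$
H^0(\mathcal Y,\OO_{\mathcal Y}(-1))\otimes\OO_{\mathcal Y}(1)\to\OO_{\mathcal Y}.
$$

\begin{lem}\label{l-universal}
There is a natural number $c=c(N,r)$ such that $\mathcal F^c\subseteq\mathfrak b$. One can take $c(N,1)=1$.
\end{lem}

\begin{proof}
Let $\sigma\colon\mathcal Y\to T=\Spec H^0(\mathcal Y,\OO_{\mathcal Y})$ be the Stein factorisation of $\mathcal Y\to\mathcal Q$. Let $y$ be a point outside $V(\mathcal F)$. Then $\mathcal Y\to\mathcal Q$ is unramified at $y$, so $y$ is isolated in its fibre. By Zariski's main theorem \cite[4.4.1]{EGA}, $\sigma$ is an isomorphism over a neighbourhood of $\sigma(y)$.

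Since $T$ is affine, $\sigma_*\OO_{\mathcal Y}(-1)$ is generated by global sections. Hence some global section of $\OO_{\mathcal Y}(-1)$ does not vanish at $y$. Thus $V(\mathfrak b)\subseteq V(\mathcal F)$ as sets, and the first claim follows because $\mathcal Y$ is Noetherian.

If $r=1$, then $G$ is an $N\times(N+1)$ matrix. Its signed maximal minors $\Delta_i$ satisfy $u_i\Delta_j=u_j\Delta_i$ on $\mathcal Y$, by Cramer's rule. So the fractions $\Delta_i/u_i$ glue to a global section of $\OO_{\mathcal Y}(-1)$. On the chart $u_i\ne0$ we have $\mathcal F=(\Delta_i)$, hence $\mathcal F\subseteq\mathfrak b$.
\end{proof}

\subsection{The local inequality}

\begin{thm}\label{t-local-equations}
Let $f\colon X\bir\PP^N$ be a rational map from a normal variety such that $f^*H$ is $\Q$-Cartier. Let $E$ be an exceptional divisor of $f$, and assume $\tau_x(f)\le r$ for some closed point $x$ of its centre. Then
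$$
m_E\le c(N,r)\,j_E.
$$
\end{thm}

\begin{proof}
Shrinking $X$ around $x$, we can assume that $Y$ is cut out by finitely many forms of degree $r$ with coefficients in $\OO_X(X)$. Choose a standard chart of $\PP^N$ containing the generic point of $q(E)$. There $\Omega_{Y/X}$ is presented by the Jacobian matrix of these forms, so $\Fitt_0(\Omega_{Y/X})$ is generated by its $N\times N$ minors. Hence we can select $N$ of the forms whose Jacobian determinant has order exactly $j_E$ along $E$.

Their coefficients define a morphism $X\to\mathcal Q$, and so a morphism
$$
\psi\colon Y^\nu\to\mathcal Y
\qquad\text{with}\qquad
\psi^*\OO_{\mathcal Y}(1)=\OO_{Y^\nu}(M).
$$
The inverse image of $\mathcal F$ has order $j_E$ along $E$. By Lemma \ref{l-universal}, there is a global section $s$ of $\OO_{\mathcal Y}(-1)$ with
$$
\ord_E\psi^*s\le c(N,r)\,j_E.
$$
In particular $\psi^*s\ne0$. Its divisor $D$ is effective, and $D+M=\Div\phi$ for some rational function $\phi$. Pushing down, we see that $p_*D+f^*H$ is the divisor of $\phi$ on $X$. So $p_*D$ is $\Q$-Cartier, and pulling back gives
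$$
D=p^*p_*D+\sum_F m_FF.
$$
As $p_*D\ge0$, the coefficient of $E$ in $D$ is at least $m_E$.
\end{proof}

\subsection{Boundedness}
The next statement makes no assumption on the singularities of the source beyond normality.

\begin{thm}\label{t-bnd-general}
In the setting of \ref{ss-nf}, assume $\tau(f)\le r$ and put $c=c(N,r)$. Then
$$
d\le(n+1)c+\max\{0,(cK_W+H)\cdot\ell\}.
$$
In particular, if $X$ is $\Q$-factorial of Picard number one, then the birational maps $X\bir W$ with $\tau(f)\le r$ have bounded degree.
\end{thm}

\begin{proof}
Apply Theorem \ref{t-local-equations} and Lemma \ref{l-nf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-bnd}]
The inequality follows from Theorem \ref{t-local-equations} and the last claim of Lemma \ref{l-nf}. Conversely, suppose $\deg f\le d$. By B\'ezout's theorem, the graph of $f$ has degree at most $(1+d)^n$ in the Segre embedding. Subvarieties of bounded degree in a projective space form a bounded family \cite[\S6]{Kleiman}, so they are cut out by forms of bounded degree. Thus $\tau(f)$ is bounded.
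\end{proof}

\begin{rem}[Equations of the normalised graph]\label{r-normalised}
Assume $X$ is smooth. Suppose that, over a neighbourhood of $x$, some $N+1$ sections of $\OO_{Y^\nu}(aM)$ embed $Y^\nu$ in $X\times\PP^N$ as a subscheme cut out by forms of degree $r$. Then $Y^\nu$ is the graph of the map defined by these sections, and Theorem \ref{t-local-equations} gives
$$
a\,m_E\le c(N,r)\,k_E
$$
for every $E$ whose centre contains $x$. So if $f\in\Bir(\PP^n)$ admits such an embedding near every point, with $N,r$ fixed and $a\ge1$ arbitrary, then $\deg f<(n+1)c(N,r)$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Linear type maps in arbitrary dimension}

We return to characteristic zero. In this section and the next, $X$ is a smooth quasi-projective variety with a fixed projective embedding, and $f\colon X\bir\PP^N$ is a rational map.

\subsection{Surface sections of the normalised graph}\label{ss-sections}
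Let $Z$ be the centre of an exceptional divisor of $f$, and let $c\ge2$ be its codimension. We cut $Y^\nu$ down to a surface in two steps.

First let $X'$ be the intersection of $\dim Z$ general hyperplane sections of $X$. Pick $x\in X'\cap Z$, and replace $X'$ by a small affine neighbourhood of $x$ on which $K_{X'}\sim0$ and $f^*H\sim0$. By Bertini's theorems, $X'$ is smooth, $Y'=p^{-1}X'$ is normal, and $Y'$ meets each exceptional divisor of $f$ in a reduced divisor. Thus $Y'$ is the normalised graph of $f|_{X'}$, and $Y'_x=Y^\nu_x$. By adjunction, each component of $E\cap Y'$ has the same numbers $k_E,m_E$ as $E$.

Since $x$ is a general point of $Z$, after shrinking $X'$ there are two kinds of exceptional divisors on $Y'$:
\begin{itemize}
\item divisors $E_1,\dots,E_s$ over $x$, which come from the exceptional divisors of $f$ with centre $Z$, each of the latter contributing at least one;
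\item divisors $F$ with positive-dimensional centre, which come from exceptional divisors of $f$ whose centre strictly contains $Z$.
\end{itemize}
Write $k_i,m_i$ for the numbers attached to $E_i$, and put $n_i=\ord_{E_i}\mm_x$. Each $E_i$ has dimension $c-1$ and is finite over $\PP^N$.

Next let $S\subset Y'$ be the intersection of the pullbacks of $c-2$ general hyperplanes of $\PP^N$. Then $S$ is a normal surface and each $C_i=E_i\cap S$ is a reduced irreducible curve. The fibre of $S$ over $x$ is supported on the union of $C=\sum C_i$ and a finite set. By the definition of the fibre degree,
\begin{equation}\label{e-delta}
\delta_x(f)=\sum n_i\,(M\cdot C_i),
\end{equation}
and all the factors on the right are positive integers.

Let $\sigma\colon S\to\bar S$ be the Stein factorisation of $S\to X'$. It is a proper birational morphism of normal surfaces contracting every $C_i$. Functions on $X'$ give functions on $\bar S$. If a non-zero function $\phi$ on $X'$ is fixed before $S$ is chosen, then $\ord_{C_i}\phi=\ord_{E_i}\phi$.

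Finally, $Y'$ is smooth along $S$ outside a finite set, so Weil divisors restrict to $S$ and $K_S\sim(K_{Y'}+(c-2)M)|_S$. Thus for $t\in\Q$ we have
\begin{equation}\label{e-adjoint}
K_S+(t-c+2)M\sim_\Q\sum_i(k_i-tm_i)C_i+\sum_F(k_F-tm_F)F|_S,
\end{equation}
with linear equivalence if $t\in\Z$. Each $F|_S$ is effective and contains no $C_i$.

\subsection{Fibres of degree one}
On a smooth surface, a singular linear type map has generalised canonical threshold one \cite[\S9]{Birkar}. The following is the part of this statement which survives in higher dimension.

\begin{thm}\label{t-local-linear}
If $\delta(f)=1$, then $m_E\le k_E$ for every exceptional divisor $E$ of $f$.
\end{thm}

\begin{proof}
Suppose not. Choose $E$ with $a:=m_E-k_E\ge1$ whose centre $Z$ has the largest possible dimension, and apply \ref{ss-sections} to $Z$. By \eqref{e-delta} we have
$$
s=1,\qquad n_1=1,\qquad M\cdot C=1.
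$$
In particular, there is $z\in\mm_x$ with $\Div_Sz=C+D'$, where $D'\ge0$ does not contain $C$.

By the choice of $Z$, we have $k_F\ge m_F$ for every $F$. Take $t=1$ in \eqref{e-adjoint}, and add $c-2$ general members of $|M|$ to both sides. We get
$$
K_S+M\sim-aC+D,
$$
where $D$ is an effective integral divisor not containing $C$.

Let $\Gamma\subset S$ be the pullback of a further general hyperplane. It is a smooth curve in the smooth locus of $S$. It meets the fibre over $x$ at a single point $P$, where it is transversal to $C$, and $P$ lies on neither $D$ nor $D'$. There is a rational $2$-form $\omega$ on $S$ with
$$
\Div\omega=-\Gamma-aC+D.
$$
Its residue along $\Gamma$ has a pole of order $a$ at $P$.

Now put $o=\sigma(C)$ and $\bar\Gamma=\sigma(\Gamma)$. The morphism $\Gamma\to\bar\Gamma$ is finite and birational, and $P$ is the only point over $o$. The function $z$ is regular on $\bar\Gamma$ and is a uniformiser of $\Gamma$ at $P$. By Nakayama's lemma, $\Gamma\to\bar\Gamma$ is an isomorphism near $o$.

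Since $C$ is contracted, $\omega$ is a section of $\omega_{\bar S}(\bar\Gamma)$. By \ref{ss-surfaces}(3), its residue is a section of $\omega_{\bar\Gamma}$. As $\bar\Gamma$ is smooth at $o$, this residue is regular at $P$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-linear}]
By Theorem \ref{t-local-linear} we can take $\rho=1$ in Lemma \ref{l-nf}. Hence $\deg f<n+1$.

For sharpness we use the classical determinantal transformations. Let $Y\subset\PP^n\times\PP^n$ be the intersection of $n$ general divisors of bidegree $(1,1)$. It is smooth and irreducible of dimension $n$. Every scheme-theoretic fibre of either projection is a non-empty linear space. So $Y$ is the graph of a linear type Cremona transformation. If $H_1,H_2$ are the two hyperplane classes, its degree is $H_1^{n-1}H_2(H_1+H_2)^n=n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf The Noether inequality}

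We keep the notation of \ref{ss-sections}.

\begin{defn}\label{d-genus}
We say that $f$ has \emph{fibre genus at most $\gamma$} if, for every centre $Z$ of an exceptional divisor of $f$ and for general choices in \ref{ss-sections},
$$
(K_S+C)\cdot C\le2\gamma-2.
$$
\end{defn}

When $Y^\nu$ is smooth in codimension two, $S$ is smooth and the condition says that $p_a(C)\le\gamma$.

\subsection{The inverse of the intersection matrix}
Let $(g_{ij})$ be the inverse of the matrix $(-C_i\cdot C_j)$. Thus $G_i=\sum_jg_{ij}C_j$ satisfies $G_i\cdot C_i=-1$, and $G_i\cdot C_j=0$ for $j\ne i$. By \ref{ss-surfaces}(1), $g_{ij}\ge0$. We bound these numbers without any information on the singularities of $S$.

\begin{lem}\label{l-green}
We have $g_{ij}\le k_in_j$ for all $i,j$.
\end{lem}

\begin{proof}
Fix $i$. Put $R=\OO_{X',x}$ and $\mathfrak a_w=\{\phi\in R\mid\ord_{E_i}\phi\ge w\}$. Choose $z\in\mm_x$ with $\ord_{E_j}z=n_j$ for all $j$.

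We first show that $\dim_k\mathfrak a_w/\mathfrak a_{w+1}\ge2$ for some $w\le k_in_i$. Suppose not, and put $v=k_in_i+1$. The exact sequence
$$
0\to R/\mathfrak a_{v-n_i}\xrightarrow{\ z\ }R/\mathfrak a_v\to R/(\mathfrak a_v,z)\to0
$$
then shows that $R/(\mathfrak a_v,z)$ has length at most $n_i$. But $\mathfrak a_v\subseteq\mm_x^{n_i+1}$ by Lemma \ref{l-izumi}, and $R/(z)$ has positive dimension. So this length is at least $n_i+1$, a contradiction.

Therefore there are $\phi_1,\phi_2\in R$ of the same order $w\le k_in_i$ along $E_i$ such that $\phi_1/\phi_2$ is non-constant on $E_i$. As $S$ is general, the same holds along $C_i$. Let $P$ be a general point of $C_i$, and let $\lambda$ be the value of $\phi_1/\phi_2$ at $P$. Near $C$ we can write
$$
\Div_S(\phi_1-\lambda\phi_2)=B+D,
$$
where $B$ is supported on $C$ and has coefficient $w$ along $C_i$, and where $D\ge0$ contains no $C_j$ and passes through $P$. Since $S$ is smooth at $P$, we have $D\cdot C_i\ge1$. Hence $(B-G_i)\cdot C_j\le0$ for all $j$, so $B\ge G_i$. This gives
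$$
g_{ii}\le w\le k_in_i.
$$

Finally put $L=\sum n_jC_j$. Considering $\Div_Sz$, we see that $L\cdot C_j\le0$ for all $j$. The divisor $\frac{g_{ii}}{n_i}L-G_i$ is supported on the curves $C_j$ with $j\ne i$, and has non-positive intersection with each of them. So it is effective, and
$$
g_{ij}\le\frac{g_{ii}n_j}{n_i}\le k_in_j. \qedhere
$$
\end{proof}

\subsection{The inequality}

\begin{thm}\label{t-local-noether}
Assume that $\delta(f)\le\delta$ and that $f$ has fibre genus at most $\gamma$, where $\gamma\ge0$. If $E$ is an exceptional divisor of $f$ whose centre has codimension $c$, then
$$
m_E\le\rho_c\,k_E,\qquad\text{where}\quad \rho_c=\delta\bigl(2\delta(\delta+\gamma)\bigr)^{c-2}.
$$
\end{thm}

\begin{proof}
We may assume that $\delta,\gamma$ are rational. We use induction on $c$, applying \ref{ss-sections} to the centre of $E$.

If $c=2$, then $X'$ is a smooth surface. In this case $\delta_x(f)$ equals the multiplicity at $x$ of the pullback of a general hyperplane to $X'$, by \cite[\S5]{Birkar}. So Lemma \ref{l-izumi} gives $m_E\le\delta k_E$.

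Let $c\ge3$ and put $t=1/\rho_{c-1}$, so that $t\le1\le c-2$. By induction, $k_F\ge tm_F$ for every $F$. Set
$$
\Theta=\sum(tm_i-k_i-1)C_i,\qquad \epsilon_j=(K_S+C)\cdot C_j.
$$
Adding $C$ to both sides of \eqref{e-adjoint} and intersecting with $C_j$, we get
$$
-\Theta\cdot C_j\le\epsilon_j.
$$
By \ref{ss-surfaces}(2), every $\epsilon_j$ is at least $-2$. Their sum is at most $2\gamma-2$, and there are at most $\delta$ of them by \eqref{e-delta}. Hence $\epsilon_j\le2(\delta+\gamma-1)$ for every $j$. Now Lemma \ref{l-green} and \eqref{e-delta} give
$$
tm_i-k_i-1=-\Theta\cdot G_i\le2(\delta+\gamma-1)\sum_jg_{ij}\le2(\delta+\gamma-1)\,\delta k_i.
$$
Since $k_i+1\le2\delta k_i$, we conclude that $tm_i\le2\delta(\delta+\gamma)k_i$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-noether}]
By Theorem \ref{t-local-noether} we can take $\rho=\rho_n$ in Lemma \ref{l-nf}.
\end{proof}

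\begin{cor}\label{c-effective}
Let $f\in\Bir(\PP^n)$, and let $Y$ be its graph.
\begin{enumerate}
\item If $Y$ is smooth and $\delta=\delta(f)$, then $\deg f<(n+1)\,\delta\,(2\delta^3)^{n-2}$.
\item If $Y$ is normal and $r=\tau(f)$, then $\deg f<\bigl((2n+2)\,r^{2n+1}\bigr)^{n-1}$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Here $S$ is smooth and $C$ is a reduced curve of degree at most $\delta$ in $\{x\}\times\PP^n$. Projecting it birationally to a plane, we get $p_a(C)\le\binom{\delta-1}2\le\delta^2-\delta$. Apply Theorem \ref{t-noether}.

(2) Each fibre $Y_x$ is cut out by forms of degree $r$. It therefore lies in a complete intersection of such forms of the same dimension, so $\delta(f)\le r^n$.

Work over a small affine open subset of the source. On the smooth locus of $Y$, the conormal bundle twisted by $\OO(r)$ is globally generated. Hence so is its determinant, which is $(nr-n-1)M-K_Y$. Restricting to $S$ and using $c\le n$, we see that $(nr-3)M-K_S$ is globally generated outside a finite set. As $C^2<0$,
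$$
(K_S+C)\cdot C\le(nr-3)\,M\cdot C\le 2nr^{n+1}-2.
$$
Apply Theorem \ref{t-noether} with $\delta=r^n$ and $\gamma=nr^{n+1}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Maps on threefolds}

\subsection{Cremona transformations of $\PP^3$}
On a threefold, the centres of codimension greater than two are points. We control these globally by a vanishing theorem.

\begin{proof}[Proof of Theorem \ref{t-three}]
Put $\delta=\delta(f)$ and use the notation of \ref{ss-nf}. Since $d\le d'^2$, it is enough to prove the first inequality. We may assume $d>7\delta$. Put $t=7/d$, and let $\mathcal J=\mathcal J(I^t)$ be the multiplier ideal of the base ideal $I$.

Every base curve of $f$ is the centre of an exceptional divisor. By the case $c=2$ in the proof of Theorem \ref{t-local-noether}, which does not use the genus, $I$ has multiplicity at most $\delta$ at a general point of such a curve. Moreover,
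\begin{equation}\label{e-curves}
tm_E\le k_E\qquad\text{if the centre of $E$ is a curve.}
\end{equation}
Since $t\delta<1$, the ideal $\mathcal J$ is trivial outside a finite set \cite[Proposition 9.5.13]{Lazarsfeld}. Let $l_x$ be its colength at $x$.

On a log resolution of $I$, the pullback of $7A$ minus $t$ times the divisor of $I$ is $\Q$-linearly equivalent to $tM$, which is nef and big. So Kawamata--Viehweg vanishing gives $H^1(\PP^3,\mathcal J(3))=0$. Therefore
$$
\sum_xl_x\le h^0(\PP^3,\OO(3))=20.
$$

Let $E$ be an exceptional divisor whose centre is a point $x$, and put $n_E=\ord_E\mm_x$. As $\mm_x^{l_x}\subseteq\mathcal J_x$, we have
$$
\lfloor tm_E\rfloor-k_E\le\ord_E\mathcal J\le l_xn_E.
$$
Since $k_E\ge2$, it follows that
\begin{equation}\label{e-points}
tm_E\le\tfrac32k_E+l_xn_E.
\end{equation}
For fixed $x$, the sum of $n_Ee_E$ over these divisors is at most $\delta$, by \eqref{e-delta}.

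Multiply \eqref{e-curves} and \eqref{e-points} by $e_E$ and add them. By Lemma \ref{l-nf},
$$
7d'-\frac7d=t\sum m_Ee_E\le\frac32\sum k_Ee_E+20\delta\le6(d'-1)+20\delta.
$$
Hence $d'<20\delta$.
\end{proof}

\subsection{Examples}
The following two examples show how the local theory on smooth threefolds differs from that on smooth surfaces.

\begin{exa}[Linear type maps with small threshold]\label{exa-pencil}
Let $F,G$ be general forms of degree $e$ in three variables, and consider
$$
f=(F:G)\colon\A^3\bir\PP^1.
$$
The graph is the hypersurface $u_0G=u_1F$. The base scheme is smooth away from the origin $o$, so the graph is smooth outside $\{o\}\times\PP^1$, and hence normal. Every fibre is a reduced point or the whole of $\PP^1$. Thus $f$ is linear type and $\tau(f)=1$. However, blowing up $o$ shows that the base ideal has lc threshold at most $3/e$ and canonical threshold at most $2/e$.
\end{exa}

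\begin{exa}[Bounded fibre degree and unbounded relative geometry]\label{exa-star}
For each $s\ge3$ we construct $f\colon\A^3\bir\PP^2$ with
$$
\delta_o(f)=1,\qquad \delta_x(f)\le2\ \text{ for all $x$ near $o$,}
$$
which has an exceptional divisor $E$ over $o$ with $k_E=2$ and $m_E=s+1$.

Take linear forms $l_1,\dots,l_s$, any three of which are independent, and let $B_j\subset\PP^2$ be the line $l_j=0$. Choose $v_j\in k^3$ representing a point of $B_j$ which lies on no other $B_i$. Choose a linear form $a_j$ vanishing at $v_j$ and not proportional to $l_j$. Put $h=\prod l_j$ and $h_j=h/l_j$. Let $f$ be given by the three components of
$$
F(x)=h(x)\,x+\sum_ja_j(x)\,h_j(x)^2\,v_j.
$$

Blow up $o$, and let $E\simeq\PP^2$ be the exceptional divisor. Locally write $x=z\xi$, where $z$ is an equation of $E$ and $\xi$ varies in an affine chart of $\PP^2$. With $b=s-2$ we have $F=z^{s+1}F'$, where
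$$
F'=h(\xi)\,\xi+z^b\sum_ja_j(\xi)\,h_j(\xi)^2\,v_j.
$$
Let $I'$ be the ideal generated by the components of $F'$. We examine it near a point $\xi_0\in E$.

\begin{enumerate}
\item If $\xi_0$ lies on no $B_j$, then $I'$ is trivial and the map sends $\xi_0$ to itself.

\item Suppose $\xi_0$ lies only on $B_j$. Then
$$
F'=l_jw+z^ba_jh_j^2v_j,\qquad w\equiv h_j\xi \pmod{l_jz^b}.
$$
If $\xi_0\ne[v_j]$, then $a_j$ is a unit and $w,v_j$ are independent. So $I'=(l_j,z^b)$, and the fibre of the graph over $\xi_0$ is $B_j$.

\item Suppose $\xi_0=[v_j]$. Apply to the expression in (2) the forms $l_j$, $a_j$, and a linear form not vanishing at $v_j$. We get $I'=(l_j^2,l_ja_j,y)$, where $y=\epsilon l_j+\epsilon'z^ba_j$ with $\epsilon,\epsilon'$ units. Thus $y,a_j,z$ are local coordinates and $I'=(y,z^ba_j^2)$. The fibre of the graph over $\xi_0$ is a line.

\item Suppose $\xi_0=B_i\cap B_j$. Then
$$
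F'=l_il_jw+z^b(\epsilon\,l_j^2v_i+\epsilon'l_i^2v_j),
$$
where $\epsilon,\epsilon'$ are units and $w,v_i,v_j$ form a basis near $\xi_0$. So $I'=(l_il_j,z^bl_i^2,z^bl_j^2)$. In this basis the graph satisfies $u_1u_2=\epsilon\epsilon'z^{2b}u_0^2$, so its fibre over $\xi_0$ lies in two lines.
\end{enumerate}

Thus every divisor over $o$ other than $E$ has image of dimension at most one in $\PP^2$. So $E$ is the only divisor of $Y^\nu$ over $o$. It has $\ord_E\mm_o=1$ and maps birationally to $\PP^2$, hence $\delta_o(f)=1$. Clearly $k_E=2$ and $m_E=s+1$. At a base point $x\ne o$ near $o$, the base ideal is $(y,a_j^2)$ or $(l_i,l_j)^2$, so $\delta_x(f)$ is $1$ or $2$.

By Remark \ref{r-normalised}, there are no $N,r$ independent of $s$ such that a power of the polarisation embeds $Y^\nu$, over a neighbourhood of $o$, in $\A^3\times\PP^N$ with equations of degree $r$. The example also shows that the genus cannot be omitted from Theorem \ref{t-local-noether}.
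\end{exa}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Cremona groups}

The next statement and the idea of its proof are due to Hudson \cite{Hudson} and Pan \cite{Pan}. We include the argument for completeness. See \cite{BLZ} for further results on generators of Cremona groups.

\begin{prop}\label{p-hudson-pan}
If $n\ge3$, then no set of maps of bounded degree generates $\Bir(\PP^n)$.
\end{prop}

\begin{proof}
If $\deg f\le d$, then $\deg f^{-1}\le d^{n-1}$. A hypersurface contracted by $f$ or by $f^{-1}$ is a component of the corresponding Jacobian divisor, so it has degree at most $e=(n+1)d^{n-1}$.

A hypersurface contracted by a product of such maps is birational to one contracted by a single factor. Hence it admits no dominant rational map to a curve of genus greater than $\binom{e-1}2$. Indeed, a general plane section of the latter hypersurface would also dominate that curve.

Now take a smooth plane curve $P(x_1,x_2)=0$ of larger genus. The Cremona transformation
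$$
(x_1,\dots,x_n)\longmapsto(x_1,\dots,x_{n-1},P(x_1,x_2)\,x_n)
$$
contracts the hypersurface $P=0$, which dominates this curve. So it is not such a product.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-generation}]
For $n\ge3$, each of the sets in the statement has bounded degree, by Theorems \ref{t-bnd}, \ref{t-linear} and \ref{t-three}. So Proposition \ref{p-hudson-pan} applies. The case $n=1$ is trivial. For $n=2$, automorphisms and the standard quadratic involution are linear type, and they generate the group by the Noether--Castelnuovo theorem; this case is noted in \cite[\S11]{Birkar}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Questions and future directions}

\subsection{The fibre degree alone}

\begin{quest}
For $n\ge4$, is the degree of $f\in\Bir(\PP^n)$ bounded in terms of $n$ and $\delta(f)$?
\end{quest}

We have shown that it is when $\delta(f)=1$ and when the graph is smooth. By Example \ref{exa-star}, a general proof cannot rest on a local bound for $m_E/k_E$. It would need a global argument, as in dimension three.

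\subsection{Effective bounds and dynamics}
For $r\ge2$, Lemma \ref{l-universal} does not give an explicit value of $c(n,r)$.

\begin{quest}
Is $\deg f$ bounded by a polynomial in $\tau(f)$, for fixed $n$, when the graph is not normal?
\end{quest}

By Theorem \ref{t-bnd}, the sequence $\tau(f^m)$ is bounded exactly when the sequence $\deg f^m$ is bounded. A positive answer would show that the singularities of the iterates grow exponentially whenever their degrees do.

\end{document}
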